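\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
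\newcommand{\Z}{\mathbb Z}
\newcommand{\MC}{\operatorname{MC}^{\mathrm{DR}}}

\title{Commuting projections and the finite-image\\ parameters of middle convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Middle convolution attaches to a representation of a free group a family
of representations depending on a parameter $\lambda$. For input with
finite image, Negami classified the parameters at which the output has
finite image, using invariant Hermitian forms, their signatures, and a
sieve on Galois conjugates. We give a short, self-contained proof of this
classification that uses none of these tools. If $M$ is the exponent of
the input group and $\lambda^M\ne1$, the $M$th power of each output
generator has the form $I+(\lambda^M-1)p$ with $p$ a projection. In a
finite group such projections commute unless $\lambda^M$ has order at
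most five. This yields the classification, together with the bound $5M$
on the order of $\lambda$ in its main case. A separate short argument
carries the result over to the Katz--Long--Moody construction.
\end{abstract}

\noindent\textbf{Keywords.} Middle convolution; finite images; pairs of
projections; braid groups; Long--Moody construction.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 20C15; Secondary 20F36, 34M35.

\section{Introduction}

The solutions of a regular-singular differential system are all algebraic
exactly when its monodromy group is finite \cite{Deligne}. For a family of
systems, one therefore wants to know the parameters at which this group is
finite. The answer was found by Beukers--Heckman \cite{BH} for generalized
hypergeometric equations and by Haraoka \cite{Haraoka} for Pochhammer
equations. Katz's middle convolution \cite{Katz}, in the matrix form of
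Dettweiler--Reiter \cite{DR2000,DR2007}, produces a one-parameter family
from any representation of a free group. Hiroe--Negami \cite{HN} extended
it to the semidirect product of a free group and a braid group; this
extension is the Katz--Long--Moody (KLM) construction.

Negami \cite{Negami} determined the finite-image parameters of the family
attached to an arbitrary input with finite image. The hard part of that
theorem is to bound the order of the parameter. In this paper we obtain
a bound from a computation with two generators, and deduce the whole
classification.

\paragraph{The earlier proof.}
The argument of \cite[Sections 2 and 4]{Negami} has several stages.
Irreducibility of middle convolution, an invariant lattice, and the
canonical Hermitian form show that finiteness is equivalent to
definiteness on every constituent at every embedding of a coefficient
field. A continuity argument and the signature formula of
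\cite{Signature} locate an interval of parameters on which the form is
indefinite. An inclusion--exclusion count then shows that a root of unity
of large order has a Galois conjugate in that interval. The later paper
\cite{NegamiGates} builds on the same criterion by lattices and
signatures. We know of no other proof of the classification.

\paragraph{Projections in finite groups.}
Our proof stays at a single value of the parameter and inside the given
output group. A suitable power of each generator has at most two
eigenvalues, so it is described by a projection. If the ratio of these
eigenvalues has order at least six, finiteness forces the projections to
commute (Lemma~\ref{lem:commute}). One block of their commutator shows
that this is impossible in the main case
(Lemma~\ref{lem:projections}).

Lemma~\ref{lem:commute} is classical in substance, and we do not claim it
as new. It can be deduced from Klein's list of finite subgroups of
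$\operatorname{PGL}_2(\C)$. For related restrictions on the eigenvalues of
elements of finite linear groups, see Blichfeldt \cite{BlichfeldtBook} and
Freedman--Larsen--Wang \cite{FLW}. The direct proof given here adapts the
commutator-shrinking argument of Bieberbach \cite{Bieberbach} and
Frobenius \cite{Frobenius} for Jordan's theorem, of which M\"uller
\cite{Muller} gives a recent account. It uses a standard identity for two
projections; see Avron--Seiler--Simon \cite{ASS}. The finiteness test in
Lemma~\ref{lem:test} rests on a trace argument of Blichfeldt
\cite{Blichfeldt1904}; see also \cite[Lecture I]{Serre}. Our contribution
is the reduction of the classification to these elementary facts, and the
order bound that results. Both lemmas are proved in full.

\subsection{Conventions}\label{sec:conventions}

\paragraph{Groups and representations.}
Let $n\ge2$, and let $F_n$ be free on $x_1,\ldots,x_n$. The \emph{input}
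is a representation $\rho:F_n\to\GL(V)$ on a finite-dimensional complex
vector space. We put $g_j=\rho(x_j)$ and $P_n=g_1\cdots g_n$. A generator
is \emph{active} on an invariant subspace if it acts nontrivially there.
The \emph{output} is the middle convolution $\MC_\lambda(\rho)$ of
Definition~\ref{def:mc}, where always $\lambda\in\C\setminus\{0,1\}$.
Identity maps are written $I$, the set of eigenvalues of $a$ is
$\Spec(a)$, and $[a,b]=ab-ba$. A representation on the zero space has
trivial image.

\paragraph{Exact data.}
As in \cite{Negami}, \emph{exact input data} consist of an explicitly
presented number field $E\subset\C$ and the matrices $g_j$ with entries
in $E$.

\subsection{Main results}\label{sec:main}

\subsubsection{Classification of the parameters}

The following is the Main Theorem of \cite{Negami}, with the bound
\eqref{eq:bound} added.

\begin{maintheorem}[Classification with a linear order bound]
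Suppose that $\rho(F_n)$ is finite, of exponent $M$. Let
$\mathcal F(\rho)$ be the set of $\lambda\in\C\setminus\{0,1\}$ for which
$\MC_\lambda(\rho)$ has finite image. Then $\rho$ falls under exactly one
of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At least two generators are active on some irreducible constituent.
In this case every $\lambda\in\mathcal F(\rho)$ satisfies
\begin{equation}\label{eq:bound}
 \lambda^{kM}=1\qquad\text{for some }k\in\{1,2,3,4,5\}.
\end{equation}
The set $\mathcal F(\rho)$ is therefore finite, and an algorithm lists it
from exact input data.
\item The input is nontrivial, and at most one generator is active on each
irreducible constituent. In this case $\mathcal F(\rho)$ is the set of
roots of unity different from $1$.
\item The input is trivial. In this case every output is zero, and
$\mathcal F(\rho)=\C\setminus\{0,1\}$.
\end{enumerate}
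\end{maintheorem}

\subsubsection{Passage to the semidirect product}

If the input extends to a finite-image representation of
$\Gamma=F_n\rtimes B_n$, then $\mathcal F(\rho)$ is also the set of
parameters at which the KLM output has finite image on $\Gamma$. This is
\cite[Corollary 3.6]{Negami}. We reprove it by exhibiting a finite
spanning set that $\Gamma$ permutes.

\medskip\noindent
Section~\ref{sec:free} contains the computations with the convolution
matrices, and Section~\ref{sec:parameters} completes the proof of the Main
Theorem. The rest of the paper is not needed for that proof.
Section~\ref{sec:full} treats the KLM construction,
Section~\ref{sec:discussion} comments on the scope of the method, and
Appendix~\ref{sec:examples} applies the bound to three examples.

\section{Middle convolution and projections}\label{sec:free}

\subsection{The construction}

\begin{definition}[Middle convolution \cite{DR2000,DR2007}]\label{def:mc}
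Let $\iota_i:V\to V^{\oplus n}$ be the inclusion of the $i$th summand.
Define $e_i:V^{\oplus n}\to V$ and $A_i\in\GL(V^{\oplus n})$ by
\[
 e_i(v)=\lambda\sum_{k<i}(g_k-I)v_k+(\lambda g_i-I)v_i
        +\sum_{k>i}(g_k-I)v_k,\qquad A_i=I+\iota_ie_i.
\]
The subspaces $K=\bigoplus_j\ker(g_j-I)$ and $L=\bigcap_j\ker e_j$ are
invariant under every $A_i$. The \emph{middle convolution}
$\MC_\lambda(\rho)$ is the representation of $F_n$ on
$Q_\lambda=V^{\oplus n}/(K+L)$ in which $x_i$ acts through $A_i$.
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:blocks}
 e_i\iota_i=\lambda g_i-I,\qquad A_i\iota_i=\lambda\iota_ig_i,\qquad
 e_i\iota_j=c_{ij}(g_j-I)\quad(j\ne i),
\end{equation}
where $c_{ij}\in\{1,\lambda\}$ is nonzero. The next lemma is part of the
standard description of $L$ \cite{DR2000}.

\begin{lemma}[Vanishing of $L$]\label{lem:L}
If $\lambda^{-1}\notin\Spec(P_n)$, then $L=0$.
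\end{lemma}
\begin{proof}
Let $v\in L$. For $i<n$ we have
$0=e_i(v)-e_{i+1}(v)=(\lambda-1)(v_i-g_{i+1}v_{i+1})$, so
$v_i=g_{i+1}\cdots g_nv_n$. The sum in $e_n(v)$ now telescopes, giving
$0=e_n(v)=(\lambda P_n-I)v_n$. Hence $v_n=0$, and so $v=0$.
\end{proof}

\subsection{Active generators and projections}

\begin{lemma}[A matrix test for the main case]\label{lem:active}
Let $\rho$ have finite image. At most one generator is active on each
irreducible constituent if and only if $(g_i-I)(g_j-I)=0$ for all $i\ne j$.
\end{lemma}
\begin{proof}
By Maschke's theorem we may assume that $V$ is irreducible. If at most one
generator is active, each product has a zero factor. Conversely, suppose
that the products vanish and that $g_j\ne I$. The nonzero subspace
$(g_j-I)V$ is stable under $g_j$ and is fixed pointwise by each $g_i$ with
$i\ne j$. It therefore equals $V$, and $g_i=I$ for all $i\ne j$.
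\end{proof}

\begin{lemma}[Powers of the generators]\label{lem:projections}
Let $i\ne j$ and $m\ge1$. Suppose that $g_i^m=g_j^m=I$ and
$\lambda^m\ne1$. Then there are idempotents $p_i,p_j$ on $V^{\oplus n}$
with
\begin{equation}\label{eq:power}
 A_i^m=I+(\lambda^m-1)p_i,\qquad A_j^m=I+(\lambda^m-1)p_j.
\end{equation}
If $[p_i,p_j]$ maps $V^{\oplus n}$ into $K$, then $(g_i-I)(g_j-I)=0$.
\end{lemma}
\begin{proof}
Since $(\lambda g_i)^m=\lambda^mI\ne I$ when $V\ne0$, the operator
$\lambda g_i-I$ is invertible. Put
\[
 p_i=\iota_i(\lambda g_i-I)^{-1}e_i.
\]
By \eqref{eq:blocks}, $p_i\iota_i=\iota_i$, so $p_i$ is idempotent. Also
\[
 A_i^m-I=\sum_{k=0}^{m-1}A_i^k\iota_ie_i
 =\iota_i\sum_{k=0}^{m-1}(\lambda g_i)^ke_i=(\lambda^m-1)p_i.
\]
Define $p_j$ in the same way. For $v\in V$ we have
$[p_i,p_j]\iota_jv=p_i\iota_jv-p_jp_i\iota_jv$. The last term lies in the
$j$th summand, so the $i$th coordinate of this vector is
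\[
 c_{ij}(\lambda g_i-I)^{-1}(g_j-I)v.
\]
If the vector lies in $K$, this coordinate is killed by $g_i-I$. As
$g_i-I$ commutes with $(\lambda g_i-I)^{-1}$, we get $(g_i-I)(g_j-I)v=0$.
\end{proof}

\section{Finite-image parameters: the order bound and the classification}
\label{sec:parameters}

\subsection{Two lemmas on finite linear groups}

\begin{lemma}[Commuting projections]\label{lem:commute}
Let $W$ be a finite-dimensional complex vector space and
$G\subset\GL(W)$ a finite group. Let $z\in\C$ satisfy $z^k\ne1$ for
$1\le k\le5$. Then any two elements of
\[
 \mathcal P=\{p\in\End(W):\ p^2=p,\ I+(z-1)p\in G\}
\]
commute.
\end{lemma}
\begin{proof}
The set $\mathcal P$ is finite and stable under conjugation by $G$. We may
assume $\mathcal P\ne\{0\}$. Then $z$ is an eigenvalue of an element of
$G$, hence a root of unity, of order $q\ge6$. The number
$\zeta=\exp(2\pi\sqrt{-1}/q)$ is a power of $z$, and $0<|\zeta-1|\le1$.
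Since $(I+(z-1)p)^k=I+(z^k-1)p$, we have
\[
 u_p:=I+(\zeta-1)p\in G\qquad(p\in\mathcal P).
\]
Choose a $G$-invariant inner product on $W$, and let $\|\cdot\|$ be the
operator norm. Each $p\in\mathcal P$ is self-adjoint, because its image
and kernel are the $\zeta$- and $1$-eigenspaces of the unitary operator
$u_p$.

For $p,r\in\mathcal P$, expansion gives $[p,r]=(p-r)(p+r-I)$ and
$(p+r-I)^2=I-(p-r)^2$. Thus $[p,r][p,r]^*=(p-r)^2-(p-r)^4$, and
\[
 \|[p,r]\|^2=\max_{t\in\Spec(p-r)}(t^2-t^4).
\]
The eigenvalues $t$ are real and the largest $|t|$ is $\|p-r\|$. Hence
$\|[p,r]\|\le\frac12$, and
\begin{equation}\label{eq:shrink}
 0<\|p-r\|<1\quad\Longrightarrow\quad 0<\|[p,r]\|<\|p-r\|.
\end{equation}

Suppose that $\mathcal P$ contains a noncommuting pair. Choose such a pair
$p,r$ with $c=\|[p,r]\|$ least, and put $p'=u_rpu_r^{-1}\in\mathcal P$.
Then
\[
 p-p'=(\zeta-1)[p,r]u_r^{-1},\qquad\text{so}\qquad
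 0<\|p-p'\|\le c\le\tfrac12.
\]
Now \eqref{eq:shrink} gives $0<\|[p,p']\|<c$, contrary to the choice
of $c$.
\end{proof}

The second lemma is needed only for the algorithmic assertion.

\begin{lemma}[Deciding finiteness]\label{lem:test}
A finite subgroup of $\GL_d(\Q)$ has order at most $(2d)!$. Consequently
one can decide whether finitely many given invertible matrices over a
number field generate a finite group.
\end{lemma}
\begin{proof}
Let $G\subset\GL_d(\Q)$ be finite. For $g\in G$, the trace is rational and
is a sum of $d$ roots of unity. So it is an integer in $[-d,d]$, and it
equals $d$ only for $g=I$. With $f(X)=\prod_{t=-d}^{d-1}(X-t)\in\Z[X]$,
this gives
\[
 \sum_{g\in G}f(\tr g)=f(d)=(2d)!.
\]
For every $k\ge0$, the sum $\sum_g(\tr g)^k$ is $|G|$ times the dimension
of the space of invariants in $(\Q^d)^{\otimes k}$. Hence $|G|$ divides
$(2d)!$.

Given matrices over a number field, use a $\Q$-basis of the field to
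regard them as elements of some $\GL_d(\Q)$. For $k=0,1,2,\ldots$, list
the set $X_k$ of products of at most $k$ of them. If $X_{k+1}=X_k$, then
$X_k$ is finite and closed under multiplication, so it is the group
generated. If $|X_k|>(2d)!$, the group is infinite. One of these two
events occurs.
\end{proof}

\subsection{The order bound and the proof of the Main Theorem}

\begin{proposition}[Order bound from two generators]\label{prop:bound}
Suppose that $(g_i-I)(g_j-I)\ne0$ and $g_i^m=g_j^m=I$ for some $i\ne j$
and $m\ge1$. If $\MC_\lambda(\rho)$ has finite image, then
\[
 \lambda^{-1}\in\Spec(P_n)\qquad\text{or}\qquad
 \lambda^{km}=1\ \text{ for some }k\in\{1,2,3,4,5\}.
\]
\end{proposition}
\begin{proof}
Assume that neither alternative holds. By Lemma~\ref{lem:L},
$Q_\lambda=V^{\oplus n}/K$. By \eqref{eq:power}, the idempotents
$p_i,p_j$ preserve $K$, and the idempotents that they induce on
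$Q_\lambda$ belong to the set $\mathcal P$ of Lemma~\ref{lem:commute} for
the output group and $z=\lambda^m$. So they commute on $Q_\lambda$; that
is, $[p_i,p_j]$ maps $V^{\oplus n}$ into $K$.
Lemma~\ref{lem:projections} gives $(g_i-I)(g_j-I)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The three cases are exhaustive and mutually exclusive. Since $P_n^M=I$,
every $\lambda$ with $\lambda^{-1}\in\Spec(P_n)$ satisfies $\lambda^M=1$.

\smallskip\noindent\textit{Case \textup{(i)}.}
By Lemma~\ref{lem:active}, Proposition~\ref{prop:bound} applies with
$m=M$, and both of its alternatives imply \eqref{eq:bound}. To list
$\mathcal F(\rho)$ from exact data, first compute $M$ by listing the
finite group $\rho(F_n)$. For each of the finitely many $\lambda\ne1$
satisfying \eqref{eq:bound}, compute $K+L$ and the matrices induced by the
$A_i$ on $Q_\lambda$ by linear algebra over $E(\lambda)$. Then decide by
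Lemma~\ref{lem:test} whether they generate a finite group.

\smallskip\noindent\textit{Case \textup{(ii)}.}
By Lemma~\ref{lem:active}, $(g_j-I)V\subseteq\ker(g_i-I)$ for $i\ne j$.
Hence, by \eqref{eq:blocks}, the operator induced by $A_i$ on
\[
 V^{\oplus n}/K=\bigoplus_{j=1}^n V/\ker(g_j-I)
\]
is $\lambda g_i$ on the $i$th summand and the identity on the others. If
$\lambda$ is a root of unity, these operators commute and have finite
order. They then generate a finite group, and so do the operators they
induce on $Q_\lambda$. If $\lambda$ is not a root of unity, then $L=0$ by
Lemma~\ref{lem:L}. Choose $i$ with $g_i\ne I$. The $i$th summand is
nonzero and $A_i^M$ acts on it as $\lambda^M$, so the output has infinite
image.

\smallskip\noindent\textit{Case \textup{(iii)}.}
Here $K=V^{\oplus n}$, so $Q_\lambda=0$.
\end{proof}

\section{Braid group representations: the full image}\label{sec:full}

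Let $\sigma_1,\ldots,\sigma_{n-1}$ be the standard generators of the braid
group $B_n$. In $\Gamma=F_n\rtimes B_n$, conjugation by $\sigma_i$ sends
$x_i$ to $x_{i+1}$, sends $x_{i+1}$ to $x_{i+1}^{-1}x_ix_{i+1}$, and fixes
the other $x_j$. For a representation $\rho:\Gamma\to\GL(V)$, the
operators $s_i=\rho(\sigma_i)$ therefore satisfy
\begin{equation}\label{eq:artin}
 s_ig_i=g_{i+1}s_i,\qquad g_{i+1}s_ig_{i+1}=g_ig_{i+1}s_i=g_is_ig_i.
\end{equation}

\begin{definition}[KLM representation {\cite{HN}, \cite[Definition 3.1]{Negami}}]
Define $S_i$ on $V^{\oplus n}$ by $S_i\iota_j=\iota_js_i$ for
$j\notin\{i,i+1\}$, and
\[
 S_i\iota_i=\iota_{i+1}s_i,\qquad
 S_i\iota_{i+1}=\iota_is_ig_i+\iota_{i+1}s_i(I-g_{i+1}).
\]
The \emph{KLM representation} $T_\lambda:\Gamma\to\GL(Q_\lambda)$ is the
extension of $\MC_\lambda(\rho|_{F_n})$ in which $\sigma_i$ acts through
$S_i$.
\end{definition}

\begin{corollary}[Classification for the full image]\label{cor:full}
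If $\rho(\Gamma)$ is finite, then $T_\lambda(\Gamma)$ is finite if and
only if $\lambda$ belongs to the set $\mathcal F(\rho|_{F_n})$ described
in the Main Theorem.
\end{corollary}
\begin{proof}
We must show that $T_\lambda(\Gamma)$ is finite whenever $T_\lambda(F_n)$
is. By \eqref{eq:artin}, the $(i+1)$st coordinate of
$A_{i+1}S_i\iota_{i+1}$ is
\[
 \lambda(g_i-I)s_ig_i+\lambda g_{i+1}s_i(I-g_{i+1})=0.
\]
Since $A_{i+1}$ changes no other coordinate,
\begin{equation}\label{eq:S}
 S_i\iota_{i+1}=A_{i+1}^{-1}\iota_is_ig_i.
\end{equation}
Let $\Omega$ be a finite $\rho(\Gamma)$-stable spanning subset of $V$, for
instance the union of the orbits of a basis. Let $Y$ be the image of
$\bigcup_j\iota_j\Omega$ in $Q_\lambda$, and put $X=T_\lambda(F_n)Y$. The
set $X$ is finite and spans $Q_\lambda$. The definition of $S_i$ and
\eqref{eq:S} give $T_\lambda(\sigma_i)Y\subseteq X$. As $F_n$ is normal in
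$\Gamma$,
\[
 T_\lambda(\sigma_i)X=T_\lambda(F_n)T_\lambda(\sigma_i)Y\subseteq X.
\]
Thus $T_\lambda(\Gamma)$ permutes the finite spanning set $X$, and is
finite.
\end{proof}

\section{Discussion}\label{sec:discussion}

\begin{remark}[What the order bound uses]
Proposition~\ref{prop:bound} does not assume that the input has finite
image, or even that it is semisimple. Two generators of finite order with
$(g_i-I)(g_j-I)\ne0$ already force $\mathcal F(\rho)$ to be finite. For
finite input, Lemma~\ref{lem:active} decides which case of the Main
Theorem holds without decomposing the representation.
\end{remark}

\begin{remark}[What is not reproved]
The Main Theorem asks for a terminating procedure, and
Lemma~\ref{lem:test} supplies one, but not an efficient one. In practice
the candidates are better tested by the algorithms of \cite{DFO} or by the
eigenangle criterion of \cite[Corollary 2.11]{Negami}. That criterion, and
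the results of \cite{Negami} on unitarizability and on the image of $B_n$
alone, are separate from the Main Theorem. We neither use nor reprove
them.
\end{remark}

\appendix

\section{Examples illustrating the order bound}\label{sec:examples}

\begin{example}[Shorter lists of candidates]\label{ex:lists}
\textbf{Related result:} Proposition~\ref{prop:bound}.

The parameter sets of three inputs are determined in
\cite[Appendix A.3]{Negami}. The first is the two-dimensional
representation of $\mathfrak S_3$ generated by two reflections; we take
$m=2$, and the eigenvalues of $P_2$ have order $3$. The second is the
scalar input $g_1=g_2=g_3=\sqrt{-1}$; we take $m=4$. The third generates
the monomial group $G(3,1,3)$, with $g_2,g_3$ the permutation matrices of
$(12)$ and $(23)$; we use this pair with $m=2$, and the eigenvalues of
$P_3$ have order $9$. The orders of $\lambda$ that remain to be tested are
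as follows.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Input & Left by the sieve of \cite{Negami}
      & Left by Proposition~\ref{prop:bound}\\
\midrule
$\mathfrak S_3$ & $64$ orders, up to $420$ & $2,3,4,5,6,8,10$\\
Scalar & $18$ orders, up to $66$ & $2,3,4,5,6,8,10,12,16,20$\\
$G(3,1,3)$ & $220$ orders, up to $2730$ & $2,3,4,5,6,8,9,10$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

\begin{example}[The value $k=5$ occurs]
\textbf{Related results:} Main Theorem (i) and
Proposition~\ref{prop:bound}.

For the $\mathfrak S_3$ input, a parameter $\lambda$ of order $10$ gives
the complex reflection group $G_{16}$, of order $600$
\cite[Appendix A.3.1]{Negami}. Here $m=2$ and $M=6$, and both $\lambda^2$
and $\lambda^6$ have order $5$. So $k=5$ cannot be omitted from
\eqref{eq:bound} or from Proposition~\ref{prop:bound}.
\end{example}

\begin{thebibliography}{99}

\bibitem{ASS} J.~Avron, R.~Seiler and B.~Simon,
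\emph{The index of a pair of projections},
J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem{BH} F.~Beukers and G.~Heckman,
\emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$},
Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{Bieberbach} L.~Bieberbach,
\emph{\"Uber einen Satz des Hrn.\ C.~Jordan in der Theorie der endlichen
Gruppen linearer Substitutionen},
Sitzungsber. Preuss. Akad. Wiss. (1911), 231--240.

\bibitem{Blichfeldt1904} H.~F.~Blichfeldt,
\emph{On the order of linear homogeneous groups (second paper)},
Trans. Amer. Math. Soc. \textbf{5} (1904), 310--325.

\bibitem{BlichfeldtBook} H.~F.~Blichfeldt,
\emph{Finite Collineation Groups}, University of Chicago Press, 1917.

\bibitem{Deligne} P.~Deligne,
\emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers},
Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DFO} A.~S.~Detinko, D.~L.~Flannery and E.~A.~O'Brien,
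\emph{Recognizing finite matrix groups over infinite fields},
J. Symbolic Comput. \textbf{50} (2013), 100--109.

\bibitem{DR2000} M.~Dettweiler and S.~Reiter,
\emph{An algorithm of Katz and its application to the inverse Galois
problem}, J. Symbolic Comput. \textbf{30} (2000), 761--798.

\bibitem{DR2007} M.~Dettweiler and S.~Reiter,
\emph{Middle convolution of Fuchsian systems and the construction of rigid
differential systems}, J. Algebra \textbf{318} (2007), 1--24.

\bibitem{FLW} M.~H.~Freedman, M.~J.~Larsen and Z.~Wang,
\emph{The two-eigenvalue problem and density of Jones representation of
braid groups}, Comm. Math. Phys. \textbf{228} (2002), 177--199.

\bibitem{Frobenius} G.~Frobenius,
\emph{\"Uber den von L.~Bieberbach gefundenen Beweis eines Satzes von
C.~Jordan}, Sitzungsber. Preuss. Akad. Wiss. (1911), 241--248.

\bibitem{Haraoka} Y.~Haraoka,
\emph{Finite monodromy of Pochhammer equation},
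Ann. Inst. Fourier \textbf{44} (1994), 767--810.

\bibitem{HN} K.~Hiroe and H.~Negami,
\emph{Long--Moody construction of braid representations and Katz middle
convolution}, arXiv:2303.05770.

\bibitem{Katz} N.~M.~Katz,
\emph{Rigid Local Systems}, Ann. of Math. Stud. 139,
Princeton University Press, 1996.

\bibitem{Muller} P.~M\"uller,
\emph{A note about Jordan's bound on the size of finite linear groups},
arXiv:2603.15813.

\bibitem{Signature} H.~Negami,
\emph{A closed signature formula for the Katz--Long--Moody Hermitian
form}, arXiv:2609.11793.

\bibitem{Negami} H.~Negami,
\emph{Finite images of braid group representations and algebraic solutions
of KZ-type equations}, arXiv:2609.25805.

\bibitem{NegamiGates} H.~Negami,
\emph{Generalized middle convolution and the construction of quantum
gates}, arXiv:2611.36687.

\bibitem{Serre} J.-P.~Serre,
\emph{Bounds for the orders of the finite subgroups of $G(k)$},
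in: Group Representation Theory (M.~Geck, D.~Testerman and
J.~Th\'evenaz, eds.), EPFL Press, Lausanne, 2007.

\end{thebibliography}
\end{document}
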